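\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Fnm}{\mathcal F_{n,m}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\SAT}{\text{\sc Sat}}
\newcommand{\nm}[1]{[\![#1]\!]}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The probability that a random 3-CNF formula is satisfiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\'{\i}az, Kirousis, Mitsche and P\'erez-Gim\'enez showed that a random
3-CNF formula with $n$ variables and density $4.4898$ is satisfiable with
probability $o(1)$. The threshold for this conclusion is now known to be
$4.26678\ldots$ We replace $o(1)$ by the exact exponential rate, which we
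determine at every density by a variational formula. At density $4.4898$
the probability is $O(0.9931^n)$. At every density $\gamma\ge6$ we evaluate
the rate: the $n$th root of the probability tends to the minimum of
$(1-2x)^{1-2x}(1-x)^{2x-2}(1-x^3)^\gamma$ over $0\le x\le1/2$.
\end{abstract}

\section{Introduction}

Let $\Fnm$ be the uniform probability space of 3-CNF formulas with $n$
variables and $m$ distinct clauses, each on three distinct variables. The
ratio $m/n$ is the \emph{density}. Counting satisfying assignments shows
that formulas of density above $5.191$ are unlikely to be satisfiable.
Refinements of this count, among them \cite{KMPS,KKKS,DBM}, led to the
theorem of D\'{\i}az, Kirousis, Mitsche and P\'erez-Gim\'enez \cite{DKMP}
that $\pr_{\Fnm}(\SAT)=o(1)$ at density $4.4898$.

Further progress came from the interpolation method of Franz and Leone
\cite{FL} and Panchenko and Talagrand \cite{PT}, with which Vorobyev
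\cite{V} obtained $4.268$. Carenini \cite{C} proved that a limiting
threshold $r_3$ exists, and Panchenko \cite{P} gave a variational
description of it. Finally, Achlioptas and Vorobyev \cite{AV1,AV2} proved
that $r_3=4.266784\ldots$ They also showed that at each fixed density above
$r_3$ the probability of satisfiability is $e^{-\Omega(n)}$, with an
unspecified constant.

The density in the theorem of \cite{DKMP} can therefore be lowered no
further. Here we ask for the best bound on the probability itself. Bayati,
Gamarnik and Tetali \cite{BGT} proved that this probability has a limiting
exponential rate, without identifying it. Such rates have been studied by
non-rigorous methods of statistical physics \cite{R}, and Altarelli,
Monasson and Zamponi \cite{AMZ} predicted the rate at large densities. In
that regime, typical satisfiable formulas are known to have a single
cluster of solutions \cite{CKV}.

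We identify the rate at every density, and prove that it has a closed form,
the replica symmetric value of \cite{AMZ}, from density $6$ on. The proof
has two parts.

First, we compute fractional moments of a softened count of solutions. The
upper bound is an interpolation in the manner of \cite{FL,PT}. The lower
bound uses the cavity scheme of \cite{ASS} and adapts the method of OpenAI
\cite{OA} for the typical free energy of diluted models. The marked
perturbation and the shift of branching depths used below are ideas from
that work. We give the whole argument, since here the law of the formula is
itself exponentially tilted.

Second, we plant a fixed point of warning propagation and show that the
formula almost determines it. Reducing such a statement to an information
inequality is the strategy of \cite{CKPZ,AV2}. We make the reduction by an
entropy count related to those in \cite{BS}. We then prove the inequality
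by a contraction estimate for binomial thinning. All the numerical checks
can be done with a pocket calculator.

Logarithms are natural, and a.a.s.\ means with probability tending to $1$
as $n\to\infty$. Put
\[
G_\gamma(x)=\frac{(1-2x)^{1-2x}}{(1-x)^{2-2x}}\,(1-x^3)^\gamma,
\qquad 0\le x\le\tfrac12 .
\]

\begin{thm}\label{thm:main}
Let $\gamma>0$ and $m=\lfloor\gamma n\rfloor$, and let $I(\gamma)$ be given
by the variational formula \eqref{eq:P}--\eqref{eq:I} below.
\begin{enumerate}
\item[(i)] $\pr_{\Fnm}(\SAT)=O(\sqrt n\,e^{-nI(\gamma)})$, and the exponent
is exact: $\frac1n\log\pr_{\Fnm}(\SAT)\to-I(\gamma)$.
\item[(ii)] $e^{-I(\gamma)}\le\min_xG_\gamma(x)$. In particular,
$\pr_{\Fnm}(\SAT)=O(0.9931^n)$ for $\gamma=4.4898$.
\item[(iii)] If $\gamma\ge6$, then
$\pr_{\Fnm}(\SAT)^{1/n}\to\min_xG_\gamma(x)$.
\end{enumerate}
\end{thm}

By \cite{AV1,AV2}, which our proofs do not use, $I(\gamma)>0$ exactly when
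$\gamma>r_3$. For $r_3<\gamma<6$ the formula for $I$ is exact, but we have
not evaluated it. Part (iii) should not be expected down to $r_3$:
numerically, $\min G_\gamma$ drops below $1$ only at about $4.396$, a value
that appears in \cite{FLRZ}. Lemma~\ref{lem:plant} gives a necessary and
sufficient condition for the closed form, and $6$ is the density from which
we verify that condition.

\section{Background and technical highlights}

In a random \emph{multi-formula} all literal occurrences are independent
and uniform. Let $p_n(m)$ be the probability that a multi-formula with $m$
clauses is satisfiable. Let $P_n(\alpha)$ be the same probability with a
Poisson number $\Po(\alpha n)$ of clauses. For a literal $\ell$ and an
assignment $\sigma$, put $\ell(\sigma)=1$ if $\ell$ is false, and
$\ell(\sigma)=0$ otherwise.

Fix exponents $0<\zeta_1\le\dots\le\zeta_L=1$. Suppose that random data are
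revealed in \emph{levels} $1,\dots,L$, and let $\ex_j$ average over level
$j$ given the earlier levels. For a bounded function $Y\ge0$ of the data,
define
\[
Y_L=Y,\qquad Y_{j-1}=\big(\ex_jY_j^{\zeta_j}\big)^{1/\zeta_j},\qquad
\nm Y=Y_0^{\zeta_1}=\ex_1Y_1^{\zeta_1}.
\]
A \emph{scheme} consists of $L$, the exponents, a number $\theta\in[0,1]$
and a measurable map $\eta:[0,1]^L\to[0,1]$. A \emph{survey} is a random
variable $\eta(u_1,\dots,u_L)$, where the $u_j$ are independent and uniform
and $u_j$ belongs to level $j$. Take independent surveys, and independent
$\Po(3\alpha/2)$ variables $d,d'$ belonging to level $1$. Set
\[
V=\prod_{i\le d}(1-\theta\eta_{i1}\eta_{i2})
 +\prod_{i\le d'}(1-\theta\eta_{i3}\eta_{i4}),
\]
and define
\begin{align}
\cP(\alpha)&=\inf_{\text{schemes}}
 \Big\{\log\nm V+2\alpha\big(1-\nm{1-\theta\eta_1\eta_2\eta_3}\big)\Big\},
 \label{eq:P}\\
I(\gamma)&=-\inf_{\alpha>0}
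 \big\{\cP(\alpha)+\alpha-\gamma+\gamma\log(\gamma/\alpha)\big\}.
 \label{eq:I}
\end{align}
The number $\nm V$ is a Poisson average of numbers in $[0,2]$, and the one
for $d=d'=0$ is at least $1$. So the expression in \eqref{eq:P} and its
first two derivatives in $\alpha$ are locally bounded, uniformly over
schemes. Hence $\cP$ is finite, continuous and locally semiconcave.

\begin{lem}\label{lem:poisson}
For every $\alpha>0$ we have $P_n(\alpha)\le e^{n\cP(\alpha)}$ for all $n$,
and $\frac1n\log P_n(\alpha)\to\cP(\alpha)$.
\end{lem}

The next lemma carries this over to a fixed number of clauses.

\begin{lem}\label{lem:models}
The function $I$ is continuous. If $m=\gamma n+o(n)$, then both
$\frac1n\log p_n(m)$ and $\frac1n\log\pr_{\Fnm}(\SAT)$ tend to
$-I(\gamma)$. If $m=\lfloor\gamma n\rfloor$, then
$\pr_{\Fnm}(\SAT)=O(\sqrt n\,e^{-nI(\gamma)})$.
\end{lem}

We now single out some simple schemes. Let $\nu$ be a law on $[0,1]$ and
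$0<s\le1$. Take $\theta=1$ and exponents $(s\epsilon,\epsilon,1)$. Level $1$
draws a number from $\nu$, level $2$ draws a bit with that mean, and the
survey is this bit. Letting $\epsilon\to0$ gives
\begin{equation}\label{eq:one}
\cP(\alpha)\le\log\ex(1-XX')^s
 +2\alpha\big(1-\ex(1-\eta_1\eta_2\eta_3)^s\big).
\end{equation}
Here the $\eta$'s are independent with law $\nu$, and $X,X'$ are independent
copies of $1-\prod_{i\le d}(1-\eta_{i1}\eta_{i2})$.

To each $c>0$ we attach the parameters
\begin{equation}\label{eq:param}
x=\frac{1-e^{-c}}{2-e^{-c}},\quad \alpha=\frac{2c}{3x^2},\quad
\gamma(c)=\alpha(1-x^3),\quad z=2e^{-c}-e^{-2c},\quad \mu=\frac{2c}{e^c-1}.
\end{equation}
They satisfy $G_\gamma(x)=ze^{2cx}(1-x^3)^\gamma$. Let
$h(t)=-(1-t)\log(1-t)$. If $\nu$ has mean $x$, the derivative at $s=1$ of
the right side of \eqref{eq:one} is
\[
\cS_c(\nu)=2\alpha\,\ex h(\eta_1\eta_2\eta_3)-\ex h(XX')/z .
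\]

\begin{lem}\label{lem:plant}
Let $c$ be such that $\mu<1$, and let $\gamma=\gamma(c)$. Then
$e^{-I(\gamma)}=G_\gamma(x)$ if and only if $\cS_c(\nu)\le0$ for every law
$\nu$ on $[0,1]$ with mean $x$.
\end{lem}

\begin{lem}\label{lem:ineq}
If $c\ge2.23$, then $\mu<1$ and $\cS_c(\nu)\le0$ for every law $\nu$ on
$[0,1]$ with mean $x$.
\end{lem}

Lemmata~\ref{lem:poisson} and~\ref{lem:plant} are proved in the next two
sections, and the other two in the appendix.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is contained in Lemma~\ref{lem:models}. For (ii), fix any
$x\in(0,1/2)$. Apply \eqref{eq:one} with $s=1$, a law of mean $x$, and
$\alpha=\gamma/(1-x^3)$. Writing $t=3\alpha x^2/2$, we get
\begin{equation}\label{eq:closed}
-I(\gamma)\le\log(2e^{-t}-e^{-2t})+2tx+\gamma\log(1-x^3).
\end{equation}
As a function of $t$, the right side is concave. Its maximum is at
$e^{-t}=(1-2x)/(1-x)$ and equals $\log G_\gamma(x)$. For $\gamma=4.4898$,
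\[
\log G_\gamma(0.42)<0.33868-0.34560=-0.00692,
\]
and keeping six decimals gives $\log G_\gamma(0.42)<-0.00693<\log0.9931$.

For (iii), note that $\gamma(2.23)<5.99$ and $\gamma(c)\to\infty$ as
$c\to\infty$. Thus every $\gamma\ge6$ equals $\gamma(c)$ for some
$c\ge2.23$. Lemmata~\ref{lem:plant} and~\ref{lem:ineq} give
$e^{-I(\gamma)}=G_\gamma(x)$ for the corresponding $x$, and by (ii) this is
the minimum.
\end{proof}

\section{Proof of Lemma~\ref{lem:poisson}}

\subsection{Trees and the upper bound}

We use three properties of $\nm\cdot$. First, $\nm{YY'}=\nm Y\nm{Y'}$ if $Y$
and $Y'$ depend on independent data. Second, $\nm{ZY}=\nm Z\nm Y_Z$, where
$\nm\cdot_Z$ is computed with the \emph{tilted} kernels
$\ex_j[(Z_j/Z_{j-1})^{\zeta_j}\,\cdot\,]$. Both follow by induction over the
levels.

For the third, a \emph{tree} will be a finite ordered rooted tree with one
vertex at depth $1$ and all leaves at depth $L$. To \emph{sample} a tree,
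give each vertex of depth $j$ its own level-$j$ data, drawn from the kernel
given its ancestors, independently for siblings. Let $\mathbf T$ be the
random tree in which the number of children of a vertex of depth
$1\le j<L$ has generating function $1-(1-y)^{\zeta_j/\zeta_{j+1}}$. For
$0\le Y\le1$,
\begin{equation}\label{eq:tree}
\nm{1-Y}=1-\ex\prod_{a\text{ leaf of }\mathbf T}Y(a).
\end{equation}
Indeed, $y_j=1-((1-Y)_j)^{\zeta_j}$ satisfies $y_L=Y$ and
$y_j=1-(1-\ex_{j+1}y_{j+1})^{\zeta_j/\zeta_{j+1}}$. The number
$|\mathbf T|$ of leaves has generating function $1-(1-y)^{\zeta_1}$,
whatever $L$ is.

Fix a scheme and $t\in[0,1]$. At level $1$ take $\Po(t\alpha n)$ random
clauses $(\ell_1,\ell_2,\ell_3)$, and $\Po(3(1-t)\alpha n)$ random literals
$\ell$, each with two surveys of its own. At level $L$ take a uniform
assignment $\sigma$. Put
\[
Z=2^n\prod_{\text{clauses}}
 \big(1-\theta\ell_1(\sigma)\ell_2(\sigma)\ell_3(\sigma)\big)
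 \prod_{\text{literals}}\big(1-\theta\eta\eta'\ell(\sigma)\big).
\]
At $t=0$ we have $\nm Z=\nm V^n$, and at $t=1$ we have
$\nm Z\ge P_n(\alpha)$.

Sample a tree $T$ with the tilted kernels. Let $R_T$ be the fraction of the
$2n$ literals that are false under the assignments at all its leaves. Let
$M_T=\ex\prod_a\eta(a)$ for a fresh survey sampled on $T$. Differentiating
the Poisson weights and using \eqref{eq:tree},
\begin{align*}
\frac{d}{dt}\log\nm Z
&=-\alpha n\,\ex\,\theta^{|\mathbf T|}
 \big(R_{\mathbf T}^3-3R_{\mathbf T}M_{\mathbf T}^2\big)\\
&\le2\alpha n\,\ex\,\theta^{|\mathbf T|}M_{\mathbf T}^3
 =2\alpha n\big(1-\nm{1-\theta\eta_1\eta_2\eta_3}\big),
\end{align*}
since $R^3-3RM^2+2M^3=(R-M)^2(R+2M)\ge0$. Integrating gives
$P_n(\alpha)\le e^{n\cP(\alpha)}$.

\subsection{A perturbed system}

Fix $\zeta,\theta\in(0,1)$. For a multi-formula with $\Po(\alpha n)$
clauses, let $\mathcal H(\sigma)$ count the violated clauses, and put
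$Q_n=\ex\big(\sum_\sigma(1-\theta)^{\mathcal H(\sigma)}\big)^\zeta$. We
shall prove that
\begin{equation}\label{eq:goal}
\liminf\tfrac1n\log Q_n\ge\cP(\alpha).
\end{equation}
This suffices. Indeed, let $\epsilon=(1-\theta)^\zeta$. Deleting each clause
independently with probability $\epsilon$ shows that
\[
Q_n\le2^{\zeta n}\,\ex\,\epsilon^{\min\mathcal H}
 \le2^{\zeta n}P_n((1-\epsilon)\alpha).
\]
So \eqref{eq:goal}, for all $\alpha$, gives
$\liminf\frac1n\log P_n(\alpha)\ge\cP(\alpha/(1-\epsilon))-\zeta\log2$. Now
let $\theta\to1$ and then $\zeta\to0$.

Take equally spaced exponents $\zeta=\zeta_1<\dots<\zeta_L=1$, with gap
$\Delta=(1-\zeta)/(L-1)$. The formula belongs to level $1$, and $\sigma$ to
level $L$. We add a level $0$, with $\zeta_0=0$, whose data are held fixed
inside $\nm\cdot$ and sit at the root of every tree.

A \emph{probe} has a uniform literal $\ell$, chosen at level $0$, and
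infinitely many independent fair signs at each level $1,\dots,L$. Consider
the rational-valued functions of $\ell(\sigma)$ and finitely many of these
signs. Let $(A_\tau,B_\tau)_{\tau\ge1}$ list every pair of such functions
infinitely often. Choose probabilities $q_\tau>0$ with
$\sum q_\tau(\|A_\tau\|_\infty+\|B_\tau\|_\infty)^2<\infty$, and parameters
$t_\tau\in[0,1/\tau]$. At level $0$ take $\Po(q_\tau\sqrt n)$ probes of each
type $\tau$, and put
\[
Z=2^n(1-\theta)^{\mathcal H(\sigma)}\prod_{\text{probes}}
 e^{A_\tau+t_\tau B_\tau},\qquad
\Phi_n=\ex\log\nm Z=\log Q_n+O(\sqrt n).
\]

The \emph{base system} is the same system with
$\alpha n^3/(n+1)^2=\alpha n-2\alpha+O(1/n)$ clauses on average. This is the
mean number of clauses avoiding the last variable in the system of size
$n+1$. From now on $Z$ refers to the base system, and trees are sampled with
its tilted kernels.

Let $\widehat V$ be $V$ with each survey replaced by $\ell(\sigma)$, for a
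fresh uniform literal chosen at level $1$. Let $\widehat C$ be the product
of $\Po(2\alpha)$ fresh clause factors. Then, uniformly in the parameters,
\begin{equation}\label{eq:incr}
\Phi_{n+1}-\Phi_n
 =\ex\log\nm{\widehat V}_Z-\ex\log\nm{\widehat C}_Z+o(1).
\end{equation}
To see this, note that the probe intensities at sizes $n$ and $n+1$ differ
by $O(n^{-1/2})$ in total, and a probe change $\log\nm Z$ by at most
$\|A_\tau\|_\infty+\|B_\tau\|_\infty$. The clauses added to the base system
can be coupled with those of $\widehat V$ or $\widehat C$ except with
probability $O(1/n)$. Finally, both brackets lie in $[e^{-3\alpha},2]$.

Let $\Gamma_\tau$ be the sum of $B_\tau$ over the probes of type $\tau$. The
derivative of $\log Z_0$ in $t_\tau$ is the tilted mean of $\Gamma_\tau$
given level $0$. The second derivative is
$\sum_j\zeta_j\ex[(\delta_j\Gamma_\tau)^2\mid\text{level }0]$, where
$\delta_j$ is the martingale increment at level $j$. It is thus at least
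$\zeta$ times the conditional variance, whose expectation is consequently
$O(\sqrt n)$ on average over $t_\tau$.

Moreover $\Var\log Z_0=O(\sqrt n)$ by the Poisson Efron--Stein inequality.
Compare the derivative of the convex function $\log Z_0$ with its difference
quotients of step $n^{-1/8}$. This shows that the conditional mean has $L^1$
fluctuation $O(n^{3/8})$ on average over $t_\tau$. Hence, on average over
independent uniform parameters,
\begin{equation}\label{eq:conc}
\ex|\Gamma_\tau-\ex\Gamma_\tau|=o(\sqrt n)\qquad\text{for each }\tau.
\end{equation}
The increments \eqref{eq:incr} are bounded, and their parameter averages
have lower limit at most $\liminf\frac1n\log Q_n$. By Markov's inequality we
can fix, for each $L$, a subsequence of $n$ and parameters depending on $n$
such that \eqref{eq:conc} holds and
\begin{equation}\label{eq:select}
\limsup\,(\Phi_{n+1}-\Phi_n)\le\liminf\tfrac1n\log Q_n .
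\end{equation}

\subsection{Identities for trees}

For a vertex $v$ of a tree $U$, of depth $j<L$ and with $k$ children, put
$\kappa_U(v)=\zeta_j-k\zeta_{j+1}$. For a leaf put $\kappa_U(v)=1$. The sum
of $\kappa_U$ over a vertex of depth $j$ and all its descendants is
$\zeta_j$. In particular $\sum_v|\kappa_U(v)|$ is twice the number of
leaves. To \emph{extend} $U$ at $v$ is to grow a new path from $v$ to a leaf
$b_v$. If $v$ is a leaf, we set $b_v=v$.

Write $\ex^A$ for expectation with one additional probe, whose factor is
$e^A$. The density of a sampled tree is
$\prod_v Z_v^{\kappa_U(v)}$. So, for a bounded function $g$ of its data,
\begin{equation}\label{eq:der}
\frac{d}{d\lambda}\ex^{A+\lambda A'}[g]
 =\sum_{v\in U}\kappa_U(v)\,\ex^{A+\lambda A'}[g\,A'(b_v)].
\end{equation}
(In this formula the root too may acquire new children.)

Let $a$ be a leaf of $U$, and $f$ a function of the assignments at the
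leaves, with $|f|\le1$. Apply \eqref{eq:conc} and the Poisson size-biasing
formula to $\ex[f\,\Gamma_\tau(a)]$, and let $\tau\to\infty$ through the
occurrences of a pair $(A,B)$. We get
\[
\ex^A[f\,B(a)]-\ex[f]\,\ex^A[B(a)]\to0 .
\]
Take $A=\sum_{i\le r}\lambda_iA_i$. By \eqref{eq:der}, the derivatives of
each order in $\lambda$ are bounded uniformly in $n$. Convergence at the
rational points therefore implies that all derivatives tend to $0$.

We use the derivative $\partial_{\lambda_1}\cdots\partial_{\lambda_r}$ at
$0$, with each of $B,A_1,\dots,A_r$ equal to $\ell(\sigma)$ times a product
of signs. Putting the same level-$j$ sign into two of these functions
produces the indicator that the two corresponding leaves have the same
ancestor at depth $j$. Linear combinations then select the extensions in
which $a$ and the added leaves $b_1,\dots,b_r$ span a prescribed tree $U'$
with distinct labelled leaves. Thus
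\begin{equation}\label{eq:id}
\sum_{E}\kappa(E)\,\ex_E[f\,R_{U'}]=\kappa(U')\,\ex f\;\ex R_{U'}+o(1).
\end{equation}
Here $E$ runs over these sequences of $r$ extensions of $U$, $\kappa(E)$ is
the product of their coefficients, and $\ex_E$ samples the extended tree.
The number $\kappa(U')$ is the product obtained by growing $U'$ from the
path to $a$ alone. We need two observations, in which the implied constants
do not depend on $L$.
\begin{enumerate}
\item[(a)] Given the earlier steps, the coefficients of the admissible
positions of $b_i$ add up to the $i$th factor of $\kappa(U')$. Indeed, $b_i$
must leave the tree spanned by $a,b_1,\dots,b_{i-1}$ at a prescribed vertex,
of depth $j$ say. Each child outside that tree lowers the coefficient of the
vertex by $\zeta_{j+1}$, and its subtree contributes $\zeta_{j+1}$. The
factor is $-\Delta$ if the step creates a branching vertex of $U'$, and
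otherwise it has modulus between $\zeta$ and $r$.
\item[(b)] If $k$ branching vertices of $U'$ lie at depths where $U$ does
not branch, then $\sum_E|\kappa(E)|=O(\Delta^k)$. Indeed, each is created
by a separate step, which has $O(1)$ possible positions and coefficient
$-\Delta$.
\end{enumerate}

\subsection{Concentration of $R_T$}

The \emph{shape} of a tree is obtained by suppressing the vertices with one
child. A bounded quantity depending on $T$ is \emph{negligible} if the
following holds for each shape: the sum of its moduli over the trees of that
shape, divided by $L^b$, tends to $0$ when we take $\limsup_n$ and then
$L\to\infty$. Here $b$ is the number of branching vertices. For quantities
depending also on a depth $d$, we sum over $d$ too and divide by $L^{b+1}$.
We write $Y\approx Y'$ if $\ex(Y-Y')^2$ is negligible. We may disregard the
cases where two of the branching depths, $d$ and $0$ are equal or adjacent.

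\begin{lem}\label{lem:var}
$\Var R_T$ is negligible.
\end{lem}

\begin{proof}
Let $\Pi_T$ be the vector $(\prod_a\ell(\sigma^a))_\ell$, the product being
over the leaves. Let $\ip{\cdot,\cdot}$ be the scalar product divided by
$2n$, so that $R_T=\ip{\Pi_T,1}$. Let $e$ be the depth of the first
branching vertex, with $e=L$ for a path. Let $W_T$ be the conditional
expectation of $\Pi_T$ given the data down to depth $e$. It is a function
of a single path, so $W_T(a)$ makes sense for a leaf $a$ of any tree. Let
$T^-$ be $T$ with all branching depths decreased by $1$, and let $e^-$ be
its value of $e$.

\emph{Step 1: on a common path, $\ex\ip{W_T-W_{T^-},W_T-W_{T^-}}$ is
negligible.} This is trivial for a path. Otherwise let $T_1,\dots,T_k$ be
the trees through the children of the first branching vertex. Coordinatewise,
\[
W_T=\prod_i\ex[W_{T_i}\mid\text{levels}\le e],\qquad
W_{T^-}=\prod_i\ex[W_{T_i^-}\mid\text{levels}\le e-1].
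\]
For fixed $T_i$, the mean squared martingale increments of $W_{T_i}$ add up
over $e$ to at most $1$. The claim follows by induction on the shape.

\emph{Step 2.} For $1\le d<e$, let $U$ consist of two copies of $T$ whose
last common vertex has depth $d$. Let $\Pi,\Pi'$ be their vectors, and
$\overline\Pi$ their conditional mean given that vertex and its ancestors.
Put
\[
\chi(T,d)=\ex\ip{\Pi-\overline\Pi,\Pi'-\overline\Pi}^2 .
\]
This is the mean square entry of the conditional covariance matrix of $\Pi$.
So $\ex\ip{Y,\Pi-\overline\Pi}^2\le\chi(T,d)^{1/2}$ for every vector $Y$
with entries in $[0,1]$ that is conditionally independent of $\Pi$.

We show that $\chi$ is negligible, by induction on the number of leaves.
Using the induction hypothesis, replace the factors $\Pi_{T_i}$ of $\Pi_T$
one at a time by their conditional means at depth $e$. This gives
\begin{equation}\label{eq:repl}
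\ip{Y,\Pi_T}\approx\ip{Y,W_T},
\end{equation}
uniformly over such vectors $Y$ that are conditionally independent of the
data of $T$ given those down to depth $e$. For a path, \eqref{eq:repl} is
trivial.

Choose leaves $a,a'$ in the two copies, and write $W=W_{T^-}$. Apply
\eqref{eq:id} with $f=\ip{\Pi,\Pi'}$ and with $U'$ consisting of two copies
of $T^-$ joined at depth $d$, where $a$ is in one copy and $b_1$ in the
other. By \eqref{eq:repl} and Step 1,
\[
f\approx\ip{W(a),W(a')},\qquad R_{U'}\approx\ip{W(a),W(b_1)}.
\]
The errors do not depend on $E$, because the marginal law of a sampled
subtree does not.

Make these substitutions in \eqref{eq:id} and divide by $-\kappa(U')/\Delta$.
By (a) and (b) the errors remain negligible, since $U$ does not branch at
the branching depths of $T^-$. Sum over $b_r,\dots,b_2$ using (a). The right
side is $O(\Delta)$, so
\begin{equation}\label{eq:sum}
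\sum_v\kappa_U(v)\,\ex\big[\ip{W(a),W(a')}\ip{W(a),W(b_v)}\big]
\end{equation}
is negligible. Here $v$ runs over the vertex at depth $d$ and the vertices
of the second copy below it.

For $d\le j\le e^-$, let $N_j$ be the conditional expectation of
$\ip{W(a),W(a')}$ given the first copy and the path to $a'$ down to depth
$j$. This is a martingale. The vertices of depth at least $e^-$ have total
coefficient $\zeta_{e^-}$, so \eqref{eq:sum} equals
\begin{multline*}
(\zeta_d-2\zeta_{d+1})\ex N_d^2
+\sum_{d<j<e^-}(\zeta_j-\zeta_{j+1})\ex N_j^2+\zeta_{e^-}\ex N_{e^-}^2\\
=\sum_{j=d+1}^{e^-}\zeta_j\ex(N_j-N_{j-1})^2-\Delta\ex N_d^2
\ge\zeta\,\ex(N_{e^-}-N_d)^2-\Delta .
\end{multline*}
Hence $f\approx N_d$, which depends on the first copy only. Centring $f$
with respect to the second copy thus leaves a negligible mean square.
Centring it also with respect to the first copy does not increase the mean
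square, and turns it into $\chi(T,d)$. This completes the induction, and
proves \eqref{eq:repl} for all shapes.

\emph{Step 3.} For a path, $R_T=1/2$. Otherwise apply \eqref{eq:id} with
$U=T$, $f=R_T$ and $U'=T^-$. Both $R_T$ and $R_{T^-}$ are
$\approx\ip{W_T(a),1}$. Dividing by $\kappa(U')$ and using (a) and (b), we
find that $\ex R_T^2-(\ex R_T)^2$ is negligible.
\end{proof}

To finish, we turn the base system into a scheme with the same $\theta$ and
exponents. Use $u_1$ to sample levels $0$ and $1$ and a uniform literal
$\ell$, and use $u_j$ to sample level $j$, always with the tilted kernels.
Let the survey be $\ell(\sigma)$. For this scheme $M_T=\ex R_T$ for every
$T$.

Expand $\nm{\widehat V/2}_Z$ by \eqref{eq:tree}, and fix the tree and the
two Poisson numbers. By inclusion--exclusion, the average over the fresh
literals is a polynomial in the $R_S$, where $S$ ranges over the trees
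spanned by sets of leaves. This polynomial does not depend on $n$ or $L$.
Its value at $(\ex R_S)_S$ is the corresponding term of $\nm{V/2}$.

The Poisson numbers and $|\mathbf T|$ are tight, and a given tree with $b$
branching vertices has probability at most $(\Delta/\zeta)^b$. So
Lemma~\ref{lem:var} gives $\ex|\nm{\widehat V}_Z-\nm V|\to0$ as $n\to\infty$
and then $L\to\infty$. In the same way $\nm{\widehat C}_Z$ is approximated
by $\exp(-2\alpha(1-\nm{1-\theta\eta_1\eta_2\eta_3}))$. The increment
\eqref{eq:incr} is therefore asymptotically at least $\cP(\alpha)$, and
\eqref{eq:select} gives \eqref{eq:goal}. \qed

\section{Proof of Lemma~\ref{lem:plant}}

If $\cS_c(\nu)>0$, then taking $s$ slightly below $1$ in \eqref{eq:one}
improves \eqref{eq:closed}, so $e^{-I(\gamma)}<G_\gamma(x)$. Assume from now
on that $\cS_c\le0$. We must prove that $-I(\gamma)\ge\log G_\gamma(x)$. Fix
a small $\epsilon>0$.

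\subsection{Planted configurations}

A variable has some \emph{copies} of each of its two literals, and a clause
has three \emph{slots}. Each copy or slot has a \emph{state} $s=(w,q)$,
consisting of a warning bit and a request bit. The possible states are
$\mathtt W=(1,0)$, $\mathtt R=(0,1)$ and $\mathtt N=(0,0)$.

To generate a variable, give each literal $\Po(3\alpha/2)$ copies, and
request each copy independently with probability $x^2$. Condition on the
event, of probability $z$, that not both literals have a request. A copy is
warned if the opposite literal has a request. To generate a clause, warn its
slots independently with probability $x$, conditioned on not warning all
three. A slot is requested if the other two are warned.

The state of a slot has law
\[
\rho(w,q)=x^w(1-x)^{1-w}\,x^{2q}(1-x^2)^{1-q}/(1-x^3).
\]
A given literal has a request with probability $(1-e^{-c})e^{-c}/z=x$. So a
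variable has on average $3\gamma\rho(s)$ copies in state $s$.

Generate $N\sim\Po(n)$ variables and $M\sim\Po((1-\epsilon)\gamma n)$
clauses. Match the slots uniformly to distinct copies in the same states,
discarding the exponentially unlikely event that this is impossible. Call
the unmatched copies \emph{stubs}. Let $\xi$ denote the states and $\varphi$
everything else. If $D_s$ and $K_s$ count the copies and the stubs in state
$s$, then for consistent states
\begin{equation}\label{eq:law}
\pr(\varphi,\xi)\sim\frac{u(\varphi)}{z^N(1-x^3)^M}
 \prod_{\text{copies}}x^{2q}(1-x^2)^{1-q}
 \prod_{\text{slots}}x^w(1-x)^{1-w}\prod_s\frac{K_s!}{D_s!}.
\end{equation}
Here $u(\varphi)$ is the product of the Poisson probabilities of $N$, $M$
and the literal degrees. A.a.s.\ the counts are \emph{typical}: $N$ and $M$
are asymptotic to their means, $D_s\sim3\gamma\rho(s)n$ and
$K_s\sim\epsilon D_s$.

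Let $D=\sum D_s$ and $K=\sum K_s$. Put
$\pr_0(\varphi)=u_0(\varphi)K!/D!$, where $u_0$ uses mean degree $3\gamma/2$
in place of $3\alpha/2$. Under $\pr_0$, given $N$ and $M$, the clauses form
a uniform multi-formula. For typical counts,
\[
\frac{u}{u_0}=e^{-2cxN}(1-x^3)^{-D},\qquad
\prod_s\frac{K_s!}{D_s!}=e^{o(n)}\frac{K!}{D!}
 \prod_{\text{slots}}\rho(s)^{-1},
\]
and hence
\begin{equation}\label{eq:ratio}
\pr(\varphi,\xi)=\pr_0(\varphi)\,G_\gamma(x)^{-n}e^{O(\epsilon n)}.
\end{equation}

We claim that a.a.s.\ all but $o(n)$ clauses can be satisfied. Make every
requested literal true, and call a variable \emph{free} if it has no
request. Every clause not yet satisfied contains at least two free
variables.

Bounded neighbourhoods in the configuration converge in law to a branching
process. An $\mathtt N$-copy belongs to a free variable with probability
$e^{-c}=(1-2x)/(1-x)$. So in the limit a literal of a free variable lies in
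Poisson numbers of residual clauses of lengths $2$ and $3$, with means at
most
\[
3\alpha x(1-2x)=\mu<1\qquad\text{and}\qquad
\tfrac32\alpha(1-2x)^2=\frac{\mu}{2(e^c-1)}<\frac12 .
\]
The probability that it still occurs after $r$ rounds of pure literal
elimination is at most the $r$th iterate, from $1$, of
$y\mapsto1-e^{-y-y^2/2}$. These iterates tend to $0$, which proves the
claim.

In the next two subsections we bound the conditional entropy of the states:
\begin{equation}\label{eq:entropy}
H(\xi\mid\varphi)=O(\epsilon n).
\end{equation}
Granting this, $\pr(\xi\mid\varphi)\ge e^{-O(\epsilon n)}$ with probability
at least $1/2$. By \eqref{eq:ratio}, there are $N\sim n$ and
$M\sim(1-\epsilon)\gamma n$ for which a uniform multi-formula is satisfiable
up to $o(n)$ clauses with probability at least
$G_\gamma(x)^ne^{-O(\epsilon n)}$. There are $e^{o(n)}$ choices of the
exceptional clauses. So Lemma~\ref{lem:models} gives
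$-I((1-\epsilon)\gamma)\ge\log G_\gamma(x)-O(\epsilon)$, and we let
$\epsilon\to0$.

\subsection{An entropy count}

Reveal the state of each copy independently with probability $\vartheta$.
Let $Y$ consist of $\varphi$ and the revealed states. We use the pinning
lemma \cite{M}. It states that, for $D$ random variables on a fixed finite
alphabet revealed in this way, the sum of their pairwise conditional mutual
informations has integral $O(D)$ over $\vartheta\in[0,1]$.

Hence for some $\vartheta\le n^{-1/2}$ the expected sum given $Y$ is
$O(n^{3/2})$. The conditional covariance matrix of the state indicators then
has operator norm $o(n)$ in probability. It follows, by induction on their
number, that the states of any fixed number of uniformly chosen stubs or
slots are asymptotically independent given $Y$. Also
$H(\xi\mid\varphi)\le H(\xi\mid Y)+o(n)$.

Write $H_Y$ for entropy under the conditional law given the value of $Y$.
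Let $\xi_v,\xi_a,\xi_e$ be the states at a variable, a clause and a slot. We
claim that
\begin{equation}\label{eq:bethe}
H(\xi\mid Y)\le\ex\Big[\sum_vH_Y(\xi_v)+\sum_aH_Y(\xi_a)
 -\sum_eH_Y(\xi_e)\Big]+o(n).
\end{equation}
Split $Y$ into the bijection $J$ between slots and matched copies, and the
rest $Y_0$. Let $\Xi$ consist of $k$ independent samples of $\xi$ given $Y$.
Then
\[
kH(\xi\mid Y)=H(\Xi\mid Y_0)+H(J\mid Y_0,\Xi)-H(J\mid Y_0).
\]
We bound the three terms.

For a variable or clause $u$, the empirical law of the $k$ samples at $u$ is
a sufficient statistic for $Y$ from $\Xi_u$. Therefore
\[
H(\Xi\mid Y_0)\le\ex\sum_u\big(kH_Y(\xi_u)+3^{\deg u}\log(k+1)\big).
\]
Next, $J$ preserves the words of $k$ states. So $H(J\mid Y_0,\Xi)$ is at
most $\ex[\log(3M)!-3M\widehat H]+o(n)$, where $\widehat H$ is the entropy
of the empirical law of the words at the slots. By asymptotic independence,
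this law is close to its conditional mean given $Y$. Concavity of entropy
then gives
\[
H(J\mid Y_0,\Xi)\le\ex\Big[\log(3M)!-k\sum_eH_Y(\xi_e)\Big]+o(n).
\]
Finally,
\[
H(J\mid Y_0)\ge H(J\mid Y_0,\xi)=\ex\log\prod_s(D_s-K_s)!
 \ge\ex\log(3M)!-O(n).
\]
Divide by $k$, and let $n\to\infty$ and then $k\to\infty$. This proves
\eqref{eq:bethe}.

\subsection{The local entropies}

Let $b_e$ be the conditional law, given $Y$, of the state of a stub $e$. Let
$\pi$ be the empirical distribution of the $b_e$. We pass to a subsequence
along which $\pi$ converges in law. In the limit, $\int b\,d\pi=\rho$ almost
surely. We first show that, in the limit,
\begin{equation}\label{eq:RN}
b(\mathtt R)/\rho(\mathtt R)=b(\mathtt N)/\rho(\mathtt N)
\qquad\text{for $\pi$-almost every }b.
\end{equation}

Take a uniform stub in state $\mathtt N$, request it, and propagate the
rules for warnings and requests. The changes spread only through free
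variables and residual clauses of length $2$. Since $\mu<1$, with
probability arbitrarily close to $1$ they stop inside a bounded tree
neighbourhood with no revealed copy. The new states are then consistent.
Withdrawing the request and propagating again recovers the old ones, so the
operation is injective.

By \eqref{eq:law}, for typical counts the operation multiplies the
probability by
$(1+o(1))x^2/(1-x^2)\sim\rho(\mathtt R)/\rho(\mathtt N)$. Indeed, at every
other copy the change in the factorials cancels the change in the other
factors. This gives ``$\ge$'' in \eqref{eq:RN}. Both sides have mean $1$, so
equality holds.

Consider two ways of enlarging the planted configuration. The first is to
generate one more clause, and match its slots to uniform stubs in the same
states. The second is to add a \emph{star}. We generate one more variable,
and make each of its copies a stub with probability $\epsilon$. Every other
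copy is matched to a random slot of a new clause, conditioned to have the
right state there. The remaining slots are matched to uniform old stubs in
the same states. In both cases, call a slot \emph{outer} if it is matched to
an old stub.

For typical counts and any fixed added piece, \eqref{eq:law} shows that the
probability of the outcome is $1+o(1)$ times its probability in the planted
model with a uniformly marked clause or variable. So these laws agree up to
$o(1)$ in total variation. We may use them to compute the entropies in
\eqref{eq:bethe}, which are bounded by constant multiples of the degrees.

A given stub in state $s$ is chosen with probability $(1+o(1))/(\rho(s)K)$.
By asymptotic independence, the old configuration therefore acts on the
outer slots, in the limit, as independent channels. On input $s$, the output
$b$ has law $b(s)\pi(db)/\rho(s)$. By \eqref{eq:RN} this depends only on the
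warning bit $w$. For a Bernoulli$(x)$ input, let $\eta$ be the posterior
probability that $w=1$, and let $\nu$ be the law of $\eta$. It has mean $x$.
We condition on $\pi$.

At the added clause, the three pairs $(w,\eta)$ are independent, conditioned
on $w_1w_2w_3=0$. The mean entropy of its states given the outputs is thus
\[
H_{\rm cl}=-\frac{\ex h(\eta_1\eta_2\eta_3)}{1-x^3}+3H_0 ,
\]
where $H_0$ is the mean of $-w\log\eta-(1-w)\log(1-\eta)$ at a slot.

For the star, ignoring the possibility of new stubs changes the mean entropy
by $O(\epsilon)$. Each literal then has $\Po(3\alpha/2)$ clauses, with two
independent pairs $(w,\eta)$ each, conditioned on not both literals being
requested. Given the outputs, this event has probability $1-XX'$. There are
on average $6\gamma$ outer slots, and their states have frequencies $\rho$.
So the mean entropy of the star is
\[
H_{\rm st}=-\ex h(XX')/z+6\gamma H_0+O(\epsilon).
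\]

Writing $a(e)$ for the clause of the slot $e$, the bracket in
\eqref{eq:bethe} equals
\[
\sum_v\Big[H_Y(\xi_v)+\sum_{e\text{ matched to }v}
 H_Y(\xi_{a(e)}\mid\xi_e)\Big]-2\sum_aH_Y(\xi_a).
\]
In the limiting star, given the outputs and $\xi_v$, the clauses are
independent, and each depends on $\xi_v$ only through its own slot. So the
inner bracket is the entropy of the star. Consequently
\[
\tfrac1nH(\xi\mid Y)\le\ex[H_{\rm st}-2\gamma H_{\rm cl}]+o(1)
 =\ex\,\cS_c(\nu)+O(\epsilon)+o(1).
\]
This proves \eqref{eq:entropy}. \qed

\appendix
\section{Proof of Lemma~\ref{lem:models}}

By Lemma~\ref{lem:poisson},
\[
K(u):=\cP(e^u)+e^u=\lim\frac1n\log\sum_mp_n(m)\frac{(ne^u)^m}{m!}.
\]
So $K$ is convex. It is also locally semiconcave, and hence continuously
differentiable. Since $(7/8)^m\le p_n(m)\le1$, we have
$\frac78e^u\le K(u)\le e^u$. Thus $K'$ takes every positive value.

Choose $u$ with $K'(u)=\gamma$, and put $\alpha=e^u$. By Chernoff's bound,
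the sum is dominated by the terms with $m=\gamma n+o(n)$. So along some such
sequence of $m$,
\[
\tfrac1n\log p_n(m)\to\cP(\alpha)+\alpha-\gamma+\gamma\log(\gamma/\alpha).
\]
On the other hand, $p_n(m)\le e^{n\cP(\alpha')}/\pr(\Po(\alpha'n)=m)$ for
every $\alpha'$. By Stirling's formula, $\alpha$ attains the infimum in
\eqref{eq:I}, and $p_n(\lfloor\gamma n\rfloor)=O(\sqrt n\,e^{-nI(\gamma)})$.
The function $I(\gamma)+\gamma\log\gamma$ is finite and convex, so $I$ is
continuous. As $p_n$ is monotone, the limit holds for every
$m=\gamma n+o(n)$.

A multi-formula with $O(n)$ clauses has, with probability bounded away from
$0$, no repeated clause and no repeated variable within a clause. Hence
$\pr_{\Fnm}(\SAT)=O(p_n(m))$. Conversely, fix $\delta>0$ and draw
$m+\lceil\delta n\rceil$ clauses. The probability that more than $\delta n$
of them show such a repetition is $e^{-\omega(n)}$. Otherwise the first $m$
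of the remaining clauses form a uniform member of $\Fnm$. So
$p_n(m+\lceil\delta n\rceil)\le\pr_{\Fnm}(\SAT)+e^{-\omega(n)}$, and we let
$\delta\to0$. \qed

\section{Proof of Lemma~\ref{lem:ineq}}

Put $\Lambda(u)=\log((e^u-1)/u)$. This function is increasing and convex,
with $\Lambda(0)=0$ and $\Lambda(u)\le u/2+u^2/24$. We have
$\mu=2e^{-\Lambda(c)}$, so $\log\mu<-0.62109$ for $c\ge2.23$.

\subsection{Reduction to a norm inequality}

For $j\ge1$ let $\omega_j=1/(j(j+1))$, and put $\|f\|^2=\sum\omega_jf_j^2$.
Then $\sum\omega_j=1$ and $h(t)=\sum\omega_j(t-t^{j+1})$. Let $1-a$ have the
size-biased law of $\eta_1\eta_2$, and define
\[
\delta_j=\ex[1-(1-a)^j]=1-(\ex\eta^{j+1}/x)^2,\qquad
D_j=\frac{\ex[X-X^{j+1}]}{ce^{-c}}.
\]
Using $\ex X=1-e^{-c}$ and \eqref{eq:param}, we obtain
\[
\cS_c(\nu)=2cx\sum_j\omega_j
 \Big[\tfrac23\big(1-(1-\delta_j)^{3/2}\big)-D_j+\tfrac\mu4D_j^2\Big].
\]
Since $1-X$ is a Poisson product,
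$\ex h(X)=\frac32\alpha e^{-c}\,\ex h(\eta_1\eta_2)$. In other words,
$\sum\omega_jD_j=\sum\omega_j\delta_j=:\bar\delta$. Therefore
\[
\cS_c(\nu)=\frac{cx}2\Big[\mu\|D\|^2-\sum_j\omega_j\delta_j^2\Psi(\delta_j)\Big],
\qquad \Psi(1-y^2)=\frac{4(1+2y)}{3(1+y)^2}.
\]
We have $\Psi(0)=1$ and $(\log\Psi)'(1-y^2)=1/((1+y)(1+2y))$. So $\Psi$ is
increasing and log-convex. By Chebyshev's sum inequality and Jensen's
inequality, it suffices to prove
\begin{equation}\label{eq:suff}
\mu\|D\|^2\le\Psi(\bar\delta)\|\delta\|^2 .
\end{equation}

Define the thinning $(T_tf)_j=\ex f_{\Bin(j,t)}$, where $f_0=0$. Thus
$(T_t\delta)_j=\ex[1-(1-ta)^j]$. Mark each factor $1-\eta_{i1}\eta_{i2}$ of
$1-X$ with probability $\eta_{i1}\eta_{i2}$. Then $X$ is the conditional
probability that there is a mark. The marked factors are $\Po(c)$
independent copies $a_1,a_2,\dots$ of $a$. They are independent of the
product $A_0$ of the unmarked ones. Hence
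\[
D=\sum_{i\ge1}\frac{c^{i-1}}{i!}\,\ex\,T_{a_2\cdots a_iA_0}\delta,\qquad
\ex A_0^\beta=\exp\Big(-c\,\ex\frac{a(1-a^\beta)}{1-a}\Big).
\]

Let $\beta=1/q\le1/2$ and $B(s)=s^q/(1+(q-1)s)$. The function $B$ is convex,
since $u^q/v$ is jointly convex. The function $(1-s^q)/(1-s)$ is convex too,
so it is at most $1+(q-1)s$ on $[0,1]$. With $s=\ex a^\beta$, it follows
that $\ex A_0^\beta\le e^{-cB(s)}$. So if
$\|T_t\delta\|^2\le Ct^{2\beta}\|\delta\|^2$ for all $t\in[0,1]$, the
triangle inequality gives
\begin{equation}\label{eq:F}
\mu\|D\|^2\le Ce^{F(c,s)}\|\delta\|^2,\qquad
F(c,s)=\log2-\Lambda(c)+2\Lambda(cs)-2cB(s).
\end{equation}

\subsection{The range $c\ge7$}

By Cauchy--Schwarz,
$(T_t\delta)_j^2\le tj\sum_{i\ge1}\pr(\Bin(j,t)=i)\delta_i^2/i$. Also
$\sum_j\pr(\Bin(j,t)=i)/j=1/i$. Thus
$\|T_t\delta\|^2\le t\sum\delta_i^2/i^2\le2t\|\delta\|^2$, and we may take
$\beta=1/2$ and $C=2$.

Now $B(s)\ge\max\{0,(3s-1)/4\}$. The resulting bound on $F$ increases on
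$[0,1/3]$ and is convex on $[1/3,1]$. Using $\Lambda(c/3)\le\Lambda(c)/3$
and $\Lambda(7)>5$,
\[
2e^{F(c,s)}\le\max\{4e^{-\Lambda(c)/3},\,4/c\}<1 .
\]
This proves \eqref{eq:suff}.

\subsection{The range $2.23\le c\le7$}

Here we show that $\beta=7/16$ and $C=1$ are admissible. Let
$f=T_{e^{-u}}\delta$. For any positive numbers $t_j$, the
arithmetic--geometric mean inequality gives
\[
-\frac d{du}\|f\|^2=2\sum_j\frac{f_j(f_j-f_{j-1})}{j+1}
\ge\sum_j\frac{f_j^2}{j+1}\Big(2-t_j-\frac j{(j+1)t_{j-1}}\Big),
\]
where the last fraction is omitted for $j=1$. Take
\[
(t_1,\dots,t_7)=(1.125,\ 0.969,\ 0.934,\ 0.924,\ 0.923,\ 0.925,\ 0.929),
\]
$t_j=14/15$ for $8\le j\le13$, and $t_j=(j+1)/(j+2)$ for $j\ge14$. Then the
bracket is at least $7/(8j)$. For $j\le13$ this is checked by substitution,
and for $j\ge14$ the bracket equals $1/(j+2)$. Hence
$\|T_t\delta\|^2\le t^{7/8}\|\delta\|^2$.

Next we bound $\Psi(\bar\delta)$. We have
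\[
\bar\delta=\ex\frac{a\log(1/a)}{1-a}\ge\ex\frac{2a}{1+a}\ge\frac{4s-1}3 .
\]
The last step amounts to $y^{16/7}(7-4y)\ge4y-1$ for $1/4<y\le1$. The
derivative of the logarithm of the ratio of the two sides has the sign of
$-32y^2+43y-14$. So it is enough to check $y=1$, where the ratio is $1$, and
$y=(43-\sqrt{57})/64$, where it exceeds $1.01$. The tangent to $\log\Psi$ at
$5/9$ now gives
\[
\log\Psi(\bar\delta)\ge\log\tfrac{28}{25}+\tfrac{12}{35}\big(s-\tfrac23\big).
\]

Since $B(1)=7/16$ and $B'(1)<7/8$, we have $2B(s)\ge\frac78(2s-1)$. Also
$\Lambda'(7)<7/8$. Thus
$\partial_cF\le(2s-1)\Lambda'(c)-2B(s)\le0$, and it suffices to treat
$c=2.23$. By \eqref{eq:F} and the quadratic bound on $\Lambda$, inequality
\eqref{eq:suff} follows from
\[
Q(s):=-0.5058+1.8872\,s+0.4145\,s^2\le4.46\,B(s),\qquad0\le s\le1 .
\]
Both sides are convex. So on each interval below it is enough to compare $Q$
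with a tangent to $4.46B$ at the two endpoints. The entries are rounded to
four decimals.
\[
\begin{array}{c|c|rr|rr}
\text{interval}&\text{tangent at}&\multicolumn{2}{c|}{\text{tangent}}
 &\multicolumn{2}{c}{Q}\\\hline
{[0,\,0.48]}&0.40&-0.3432&0.5039&-0.5058&0.4956\\
{[0.48,\,0.68]}&0.58&0.4999&0.9713&0.4956&0.9692\\
{[0.68,\,1]}&0.75&0.9793&1.8802&0.9692&1.7959
\end{array}
\]
In each case the tangent is the larger. \qed

\begin{thebibliography}{99}\small
\bibitem{AV1} D.~Achlioptas and F.~Vorobyev. The random $k$-SAT threshold is
at most the survey propagation prediction. arXiv:2611.40512, 2026.
\bibitem{AV2} D.~Achlioptas and F.~Vorobyev. The random $k$-SAT threshold.
arXiv:2612.21251, 2026.
\bibitem{ASS} M.~Aizenman, R.~Sims and S.~Starr. Extended variational
principle for the Sherrington--Kirkpatrick spin-glass model.
\emph{Phys.\ Rev.\ B} 68, 2003.
\bibitem{AMZ} F.~Altarelli, R.~Monasson and F.~Zamponi. Can rare SAT
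formulae be easily recognized? On the efficiency of message-passing
algorithms for $K$-SAT at large clause-to-variable ratios.
\emph{J.~Phys.\ A} 40, 2007.
\bibitem{BS} \'A.~Backhausz and B.~Szegedy. On large-girth regular graphs
and random processes on trees. \emph{Random Struct.\ Algorithms} 53, 2018.
\bibitem{BGT} M.~Bayati, D.~Gamarnik and P.~Tetali. Combinatorial approach
to the interpolation method and scaling limits in sparse random graphs.
\emph{Ann.\ Probab.} 41, 2013.
\bibitem{C} G.~Carenini. ECCC Report TR26-229, 2026.
\bibitem{CKV} A.~Coja-Oghlan, M.~Krivelevich and D.~Vilenchik. Why almost
all satisfiable $k$-CNF formulas are easy. \emph{Proc.\ AofA}, 2007.
\bibitem{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins and L.~Zdeborov\'a.
Information-theoretic thresholds from the cavity method.
\emph{Adv.\ Math.} 333, 2018.
\bibitem{DKMP} J.~D\'{\i}az, L.~Kirousis, D.~Mitsche and
X.~P\'erez-Gim\'enez. A new upper bound for 3-SAT. arXiv:0807.3600, 2008.
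\bibitem{DBM} O.~Dubois, Y.~Boufkhad and J.~Mandler. Typical random 3-SAT
formulae and the satisfiability threshold. \emph{Proc.\ SODA}, 2000.
\bibitem{FL} S.~Franz and M.~Leone. Replica bounds for optimization problems
and diluted spin systems. \emph{J.~Stat.\ Phys.} 111, 2003.
\bibitem{FLRZ} S.~Franz, M.~Leone, F.~Ricci-Tersenghi and R.~Zecchina. Exact
solutions for diluted spin glasses and optimization problems.
\emph{Phys.\ Rev.\ Lett.} 87, 2001.
\bibitem{KMPS} A.~Kamath, R.~Motwani, K.~Palem and P.~Spirakis. Tail bounds
for occupancy and the satisfiability threshold conjecture.
\emph{Random Struct.\ Algorithms} 7, 1995.
\bibitem{KKKS} L.~Kirousis, E.~Kranakis, D.~Krizanc and Y.~Stamatiou.
Approximating the unsatisfiability threshold of random formulas.
\emph{Random Struct.\ Algorithms} 12, 1998.
\bibitem{M} A.~Montanari. Estimating random variables from random sparse
observations. \emph{Eur.\ Trans.\ Telecommun.} 19, 2008.
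\bibitem{OA} OpenAI. The M\'ezard--Parisi formula for diluted spin glasses;
Computing the random 3-SAT threshold. Preprints,
\texttt{github.com/openai/math}, 2026.
\bibitem{P} D.~Panchenko. The satisfiability threshold for random $K$-SAT
and the zero-temperature M\'ezard--Parisi formula. arXiv:2611.35973, 2026.
\bibitem{PT} D.~Panchenko and M.~Talagrand. Bounds for diluted mean-fields
spin glass models. \emph{Probab.\ Theory Related Fields} 130, 2004.
\bibitem{R} O.~Rivoire. The cavity method for large deviations.
arXiv:cond-mat/0506164, 2005.
\bibitem{V} F.~Vorobyev. An upper bound of 4.268 for the random 3-SAT
satisfiability threshold. arXiv:2610.10599, 2026.
\end{thebibliography}
\end{document}
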